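\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{stmt}{}[section]
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{problem}{\begin{stmt}{\bf Problem.}}{\end{stmt}}
\newenvironment{definition}{\begin{stmt}{\bf Definition.}}{\end{stmt}}
\newenvironment{example}{\begin{stmt}{\bf Example.}\rm}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}{\bf Remark.}\rm}{\end{stmt}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\title{Smooth components of fibres of symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

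\begin{document}

\begin{abstract}
Let $F$ be an irreducible component of a fibre of a symplectic resolution. We prove that $F$ is rationally connected if it is smooth or has dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi: X \rightarrow Y$ be a symplectic resolution, i.e.\ a projective birational morphism from a smooth symplectic variety onto a normal variety. If $X$ is a surface, the adjunction formula shows that every curve contracted by $\pi$ is a $\PP^1$. In higher dimension $Y$ still has canonical singularities, so the fibres of $\pi$ are rationally chain-connected by a theorem of Hacon and McKernan \cite{HM07}. However a chain of curves can pass through several components of the fibre. For an individual component one only obtains that it is uniruled, and crepant resolutions of threefolds show that this cannot be improved in general (cf.\ Example \ref{example-crepant}). On the other hand Kaledin proved that the fibres of a symplectic resolution have cohomology of Hodge--Tate type \cite[Thm.2.12]{Kal06}, which suggests the following

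\begin{problem} \label{problem}
Let $\pi: X \rightarrow Y$ be a symplectic resolution, and let $F$ be an irreducible component of a fibre of $\pi$. Is $F$ rationally connected?
\end{problem}

The answer is known to be positive for fourfolds \cite{WW03}, for the Springer fibres of the classical groups \cite{DLP88}, and for the {\em general} fibre of a component of the exceptional locus \cite{CMSB02}, \cite[Prop.4.12]{BL21}. A Lagrangian submanifold that is the whole exceptional locus is even a projective space \cite{CMSB02, HY02, AV23}. We are interested in the special fibres of an arbitrary resolution, where many components meet:

\begin{theorem} \label{theorem-main}
Let $\pi: X \rightarrow Y$ be a symplectic resolution, and let $F$ be an irreducible component of a fibre of $\pi$. Then $F$ is rationally connected in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $F$ is smooth;
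\item $F$ has klt singularities and is of maximal dimension (cf.\ Definition \ref{definition-maximal}), for instance Lagrangian;
\item $\dim F \leq 3$.
\end{enumerate}
\end{theorem}

In particular every smooth component is simply connected; we refer to \cite{Ziv22} for constructions of such components. Since the fibres have dimension at most $\frac{1}{2} \dim X$, case (c) solves Problem \ref{problem} for sixfolds. We do not solve the problem in general: it remains open for singular components of dimension at least four that are not covered by (b), cf.\ Remark \ref{remark-open}.

If $F$ is not rationally connected, the base $B$ of its MRC fibration has positive dimension and is not uniruled. Kaledin's theorem implies that $B$ is not a curve, but Hodge numbers cannot exclude, say, a surface of general type with $p_g=q=0$. So we exhibit $B$ as a component of a fibre of {\em another} birational morphism. Suppose that $F$ is smooth and Lagrangian, and let $R$ be a general fibre of $F \dashrightarrow B$. The coordinate functions on $B$ define first order Hamiltonian deformations of $R$ that leave $F$, and we show in Lemma \ref{lemma-deform} that they extend to all orders. The corresponding component $H$ of the Hilbert scheme is then generically finite over its image in $Y$. As the Hamiltonian vector fields of $Y$ act on $H$, the Stein factorisation of $H \rightarrow Y$ has klt singularities (Lemma \ref{lemma-key}). Thus the theorem of Hacon and McKernan applies a second time and shows that $B$ is uniruled.

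A smooth component of smaller dimension is reduced to a Lagrangian one by means of a $\C^*$-action. If $Y$ is not a cone, this step uses the recent proof of Kaledin's conjecture by Xu and Zhuang \cite{XZ26}. Cases (b) and (c) are independent of it.

\section{Notation and basic results}

All schemes are defined over $\C$, and a variety is integral and quasi-projective. Sheaves are taken in the Zariski topology. For singularities our reference is \cite{KM98}, for rational curves it is \cite{Kol96}. A projective variety $F$ is called rationally connected if a desingularisation $\tilde F$ has this property, and its MRC fibration is by definition the one of $\tilde F$. Recall that the MRC fibration $\tilde F \dashrightarrow B$ is a projective morphism over a dense open subset of $B$, and that a rational curve meeting a very general fibre is contained in it \cite[IV.5]{Kol96}. If $\dim B>0$, then $B$ is not uniruled \cite{GHS03}.

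Throughout the paper $\pi: X \rightarrow Y$ is a symplectic resolution of dimension $2n$ with symplectic form $\sigma$. Our statements are local on $Y$, so {\em we assume that $Y$ is affine}. The ring $H^0(Y, \sO_Y)=H^0(X, \sO_X)$ has a Poisson bracket, so every function $f$ on $Y$ defines a Hamiltonian vector field $v_f=\{f, \cdot\}$, both on $X$ and on $Y$.

\begin{theorem} \label{theorem-symplectic}
In this situation the following holds.
\begin{enumerate}[\rm (1)]
\item Let $Z \subset X$ be a subvariety. At a general point of $Z$ the rank of $\sigma|_Z$ is at most $\dim \pi(Z)$ {\rm \cite{Nam01, Wie03}, \cite[Lemma 2.9]{Kal06}}.
\item The variety $Y$ is stratified by finitely many smooth symplectic varieties, its leaves. A closed subvariety preserved by all the $v_f$ is the closure of a leaf, and its normalisation has canonical singularities {\rm \cite[Thm.2.3, Thm.2.5]{Kal06}}.
\item The fibres of $\pi$ have no rational cohomology in odd degree {\rm \cite[Thm.2.12]{Kal06}}.
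\item If $g: \PP^1 \rightarrow X$ is not constant and $\pi \circ g$ is constant, then we have $\dim_{[g]} \Hom(\PP^1, X) \geq 2n+1$ {\rm \cite[Cor.5.1]{Ran95}, \cite{Wie03}}.
\end{enumerate}
\end{theorem}

By linear algebra the rank of $\sigma|_Z$ is at least $2 \dim Z-2n$, so (1) gives
\begin{equation} \label{semismall}
\dim \pi(Z) \geq 2 \dim Z - 2n.
\end{equation}
Hence the fibre over a general point of a subvariety $W \subset Y$ has dimension at most $n-\frac{1}{2} \dim W$.

Let $o \in Y$ be a point lying on a leaf of dimension $2s$. Choose functions $f_1, \ldots, f_{2s}$ vanishing at $o$ that restrict to local coordinates on the leaf. After shrinking $Y$ the matrix $(\{f_i, f_j\})$ is invertible, so
\begin{equation} \label{slice}
X_o := \{ f_1 = \dots = f_{2s} = 0 \} \subset X
\end{equation}
is smooth and symplectic of dimension $2n-2s$. It contains the fibre $\pi^{-1}(o)$, which is isotropic by (1). Thus $\dim \pi^{-1}(o) \leq n-s$.

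\begin{definition} \label{definition-maximal}
An irreducible component $F \subset \pi^{-1}(o)$ is of maximal dimension if $\dim F=n-s$, i.e.\ if $F$ is Lagrangian in $X_o$.
\end{definition}

\begin{theorem} \label{theorem-HM} {\rm \cite[Cor.1.5]{HM07}}
The fibres of a projective birational morphism onto a variety with klt singularities are rationally chain-connected.
\end{theorem}

The resolution $\pi$ is {\em conical} if it is equivariant for $\C^*$-actions such that $H^0(Y, \sO_Y)$ is non-negatively graded with only the constants in degree zero, and $t^* \sigma = t^d \sigma$ for some $d>0$. The unique fixed point of $Y$ is called the vertex.

\begin{theorem} \label{theorem-conical}
Every fibre of a symplectic resolution is isomorphic to the fibre over the vertex of a conical symplectic resolution.
\end{theorem}

Indeed by \cite{XZ26} the completion of $Y$ at any point is isomorphic to the completion of a conical symplectic variety at its vertex. A projective crepant resolution of this completion is induced by an equivariant one of the cone, see \cite[Prop.A.7]{Nam08} and its proof.

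\begin{definition} \label{definition-hamiltonian}
A Hamiltonian $Y$-variety is a variety $H$ with a projective morphism $h: H \rightarrow Y$ such that every $v_f$ lifts to a derivation of $\sO_H$.
\end{definition}

Denote by $\Hilb(X/Y)$ the relative Hilbert scheme, and by $\overline{M}_0(X/Y)$ the coarse moduli space of stable maps of genus zero to the fibres of $\pi$.

\begin{lemma} \label{lemma-hamiltonian}
The reduced irreducible components of $\Hilb(X/Y)$ and $\overline{M}_0(X/Y)$ are Hamiltonian $Y$-varieties. So is the normalisation of a Hamiltonian $Y$-variety.
\end{lemma}

\begin{proof}
These components are projective over $Y$. The vector field $v_f$ defines compatible automorphisms of $X \times \Spec \C[\varepsilon]/(\varepsilon^2)$ and $Y \times \Spec \C[\varepsilon]/(\varepsilon^2)$. By functoriality it induces a derivation on both moduli spaces. In characteristic zero a derivation preserves the minimal prime ideals \cite{Sei67} and extends to the normalisation \cite{Sei66}.
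\end{proof}

\section{Deformations of contracted subvarieties}

Hamiltonian vector fields were used by Wierzba \cite{Wie03} and Kaledin \cite{Kal06} to study the exceptional locus of $\pi$. We apply them to parameter spaces:

\begin{lemma} \label{lemma-key}
Let $h: H \rightarrow Y$ be a Hamiltonian $Y$-variety such that $h$ is generically finite onto its image. Then every positive-dimensional irreducible component of a fibre of $h$ is uniruled.
\end{lemma}

\begin{proof}
The image of a uniruled variety by a finite morphism is uniruled, so by Lemma \ref{lemma-hamiltonian} we can suppose that $H$ is normal. The image $W=h(H)$ is preserved by all the $v_f$. By Theorem \ref{theorem-symplectic}(2) it is the closure of a leaf $S$, and its normalisation $W^\nu$ has canonical singularities. Consider the Stein factorisation
$$
H \rightarrow W' := \Spec H^0(H, \sO_H) \rightarrow W^\nu.
$$
The first morphism is birational, the second is finite, and the $v_f$ lift to $W'$.

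A vector field on $S$ that lifts to a normal finite cover is tangent to the branch divisor: if the cover is locally given by $t=z^e$ with $e \geq 2$, every derivation maps $t$ to a multiple of $z$. Since the $v_f$ generate $T_S$, there is no branch divisor in $S$. All the leaves have even dimension, so $W \setminus S$ has codimension at least two. Thus $W' \rightarrow W^\nu$ is \'etale in codimension one, and $W'$ is klt \cite[Prop.5.20]{KM98}.

By Theorem \ref{theorem-HM} the connected components of the fibres of $h$ are rationally chain-connected. Let $G$ be a positive-dimensional irreducible component of a fibre. A general point of $G$ lies on a rational curve in the fibre, and on no other component. So this curve is contained in $G$, and $G$ is uniruled.
\end{proof}

For $H=X$ we recover that the positive-dimensional components of the fibres of $\pi$ are uniruled. In order to go further the symplectic form is needed, a trivial canonical bundle is not enough:

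\begin{example} \label{example-crepant}
Consider the threefold $\{ x^3+y^3+z^3+w^6=0 \} \subset \C^4$. The blow-up of the origin is crepant, and its exceptional divisor is the cone over a smooth plane cubic. The only singular point of the new threefold is the vertex of this cone, where the equation is $x^3+y^3+z^3+w^3=0$. Blowing up this point we obtain a crepant resolution. Its exceptional fibre is the union of a cubic surface and a smooth ruled surface over an elliptic curve.
\end{example}

The next lemma produces the deformations to which Lemma \ref{lemma-key} will be applied. For the deformation theory of Lagrangian and coisotropic submanifolds see \cite{Voi92, BM15}. Since our subvarieties are neither smooth nor compact, we argue directly.

\begin{lemma} \label{lemma-deform}
Let $(V, \sigma)$ be a smooth symplectic variety, and let $L \subset V$ be a closed Lagrangian subvariety such that $H^1(L, \sO_L)=0$. Let $u=(u_1, \ldots, u_b): L \rightarrow \A^b$ be a flat morphism whose fibre $R=u^{-1}(0)$ is a projective variety. Set
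$$
T = \Spec \C[[z_1, \ldots, z_b, \xi_1, \ldots, \xi_b]].
$$
Then there exists a subscheme $\mathcal R \subset V \times T$, flat and projective over $T$, such that
\begin{itemize}
\item over $\{\xi=0\}$ it is the family of fibres $\{u=z\}$;
\item it has a section $\gamma: T \rightarrow \mathcal R$ such that $\gamma^* \sigma$ is non-degenerate on the tangent space of $T$ at the closed point.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1. We deform $L$.} Let $\sI \subset \sO_V$ be the ideal of $L$. Since $L$ is reduced and Lagrangian, we have $\{\sI, \sI\} \subset \sI$. Let $\mm=(\xi_1, \ldots, \xi_b)$ and $A_k=\C[\xi]/\mm^{k+1}$. For the Poisson bracket
$$
\mathcal K_k := \sI \otimes \mm/\mm^{k+1} \ \subset \ \mathcal G_k := \sO_V \otimes \mm/\mm^{k+1}
$$
are sheaves of nilpotent Lie algebras. We view them as sheaves of groups by the Campbell--Hausdorff formula, and denote by $\mathcal Q_k=\mathcal G_k/\mathcal K_k$ the sheaf of cosets. The kernel of $\mathcal G_{k+1} \rightarrow \mathcal G_k$ is central and $\mathcal K_{k+1} \rightarrow \mathcal K_k$ is surjective. Therefore the local liftings to $\mathcal Q_{k+1}$ of a global section of $\mathcal Q_k$ form a torsor under
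$$
\sO_L \otimes \mm^{k+1}/\mm^{k+2}.
$$
This torsor is trivial, since $H^1(L, \sO_L)=0$. Thus the section $\sum u_i \xi_i$ of $\mathcal Q_1=\sO_L \otimes \mm/\mm^2$ extends to a compatible system of global sections $q_k$ of $\mathcal Q_k$.

A local section $g$ of $\mathcal G_k$ acts on $\sO_V \otimes A_k$ by the algebra automorphism $\exp(\{g, \cdot\})$, and $\mathcal K_k$ preserves $\sI \otimes A_k$. So the image of $\sI \otimes A_k$ under a local representative of $q_k$ does not depend on this representative. It defines a closed subscheme
$$
L_k \subset V \times \Spec A_k
$$
that is a locally trivial, hence flat, deformation of $L$.

{\em Step 2. We deform $R$.} Using $H^1(L, \sO_L)=0$ once more, we extend the $u_i$ to compatible systems of functions on the $L_k$. The resulting morphisms $L_k \rightarrow \A^b \times \Spec A_k$ are flat, because $u$ is flat and $L_k$ is flat over $A_k$. Restricting them to the infinitesimal neighbourhoods of the origin we obtain a formal deformation of $R$ in $V$. It corresponds to a morphism from $T$ to the Hilbert scheme of projective subschemes of $V$, which gives the family $\mathcal R$ with the first property.

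{\em Step 3. We compute $\gamma^* \sigma$.} Let $x$ be a smooth point of $R$. Then $u$ and $\mathcal R \rightarrow T$ are smooth at $x$, so there is a section $\gamma$ passing through $x$. Let $e_i, w_i \in T_{V,x}$ be the images of $\partial/\partial z_i$ and $\partial/\partial \xi_i$. We have $e_i \in T_{L,x}$ and $du_j(e_i)=\delta_{ij}$.

Choose local extensions $\tilde u_j$ of $u_j$ to $V$. The ideal of $L_1$ is generated by the elements $f+\sum_j \xi_j \{\tilde u_j, f\}$ with $f \in \sI$. Hence
$$
df(w_j) + \{\tilde u_j, f\}(x)=0 \qquad \forall \ f \in \sI_x,
$$
so $w_j$ is congruent to $-\{\tilde u_j, \cdot\}$ modulo $T_{L,x}$. Since $T_{L,x}$ is Lagrangian this yields
$$
\sigma(e_i, e_j)=0, \qquad \sigma(e_i, w_j) = \pm\, du_j(e_i) = \pm\, \delta_{ij}.
$$
Thus $\gamma^* \sigma$ is non-degenerate.
\end{proof}

\begin{lemma} \label{lemma-base}
Let $F \subset \pi^{-1}(o)$ be an irreducible component of maximal dimension. Let $L \subset F$ be a dense open subset, and let $p: L \rightarrow B$ be a projective morphism onto a variety of dimension $b>0$. Assume that the general fibre $R$ is a variety with $H^1(R, \sO_R)=0$. Then $B$ is uniruled.
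\end{lemma}

\begin{proof}
With the notation of \eqref{slice} we have $r := \dim R=n-s-b$. Shrinking $B$ we can suppose that $B$ is smooth and affine, that $p$ is flat, and that every fibre is a variety with $H^1(\sO)=0$ which is not contained in another component of $\pi^{-1}(o)$. Then we have $H^1(L, \sO_L)=0$. We can also suppose that there is an \'etale morphism $B \rightarrow \A^b$ such that the origin has exactly one preimage. Let $u$ be its composition with $p$.

Apply Lemma \ref{lemma-deform} to the connected component $V$ of $X_o \setminus (F \setminus L)$ that contains $L$. The closed fibre of $\mathcal R \rightarrow T$ is a projective variety, so every function on $\mathcal R$ comes from $T$. As $Y$ is affine, the morphism $\mathcal R \rightarrow Y$ factors through $T$, and we obtain a morphism $T \rightarrow \Hilb(X/Y)$. Let $H$ be a reduced irreducible component containing its image, and let $h: H \rightarrow Y$ be the natural map. Since $\{\xi=0\} \subset T$ has dense image in $B$, the component $H$ contains the points corresponding to all the fibres of $p$.

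{\em We claim that $h$ is generically finite onto its image $W$.} Let $Z \subset X_o$ be the Zariski closure of the image of $\gamma$. The form $\sigma^b$ does not vanish at the generic point of $Z$. Otherwise it would be annihilated by a non-zero local function on $Z$; the pull-back of this function to $T$ is non-zero, and $\gamma^* \sigma^b$ is a volume form. By Theorem \ref{theorem-symplectic}(1) we get $\dim \pi(Z) \geq 2b$. Now
$$
\pi(Z) \subset W \cap \{f_1= \dots = f_{2s}=0\},
$$
and by Lemma \ref{lemma-hamiltonian} the flows of the $v_{f_i}$ preserve $W$. The matrix $(v_{f_i}(f_j))$ being invertible, these flows move $\pi(Z)$ in $2s$ independent transverse directions. Therefore
$$
\dim W \geq 2b+2s = 2n-2r.
$$
By \eqref{semismall} the fibre of $\pi$ over a general point of $W$ has dimension at most $r$, so it contains only finitely many subvarieties of dimension $r$. A dense open subset of $H$ parametrises integral subschemes of dimension $r$, so this proves the claim.

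Consider the open subset of $h^{-1}(o)$ parametrising the integral subschemes $R'$ that are disjoint from $F \setminus L$ and not contained in another component of $\pi^{-1}(o)$. Such an $R'$ is contained in $L$. Since $B$ is affine, $p(R')$ is a point, and since $\dim R'=r$, it is a fibre of $p$. Thus our open subset is the image of the injective morphism $B \rightarrow H$. So $B$ is birational to an irreducible component of $h^{-1}(o)$, and we conclude with Lemma \ref{lemma-key}.
\end{proof}

\begin{remark}
For the Springer resolution the construction can be made explicit. Let $F$ be a complete flag variety, embedded as the zero section of $X=T^*F$, and let $p: F \rightarrow B$ be the projection onto a partial flag variety. The deformations of $R$ cover the coisotropic subbundle $p^* T^*B \subset T^*F$. We have $H \simeq T^*B$, and $h$ is the moment map of $T^*B$.
\end{remark}

If the fibres of the MRC fibration are curves, Theorem \ref{theorem-symplectic}(4) replaces Lemma \ref{lemma-deform} and no assumption on $F$ is needed:

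\begin{lemma} \label{lemma-small}
Let $F \subset \pi^{-1}(o)$ be an irreducible component that is not rationally connected, and let $B$ be the base of its MRC fibration. Then we have
$$
2 \leq \dim B \leq \dim F-2.
$$
\end{lemma}

\begin{proof}
Set $E=\pi^{-1}(o)$ and $m=\dim F$. Let $U \subset F$ be a smooth dense subset that is open in $E$, and let $\tilde F$ be a desingularisation of $F$ containing $U$. By Theorem \ref{theorem-symplectic}(3) we have $H^{2m-1}(E, \mathbb Q)=0$, and $\tilde F \setminus U$ has dimension at most $m-1$. So the two morphisms of mixed Hodge structures
$$
H^{2m-2}(E \setminus U, \mathbb Q) \rightarrow H^{2m-1}_c(U, \mathbb Q) \rightarrow H^{2m-1}(\tilde F, \mathbb Q)
$$
are surjective. The first group has weights at most $2m-2$, while the last one is pure of weight $2m-1$. Hence $H^{2m-1}(\tilde F, \mathbb Q)=0$, and by duality $b_1(\tilde F)=0$. Thus $B$ is not a curve of positive genus, which gives the first inequality.

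Since $F$ is uniruled, it remains to exclude the case $\dim B=m-1$. Let $M \subset \overline{M}_0(X/Y)$ be the open subset parametrising the maps $\PP^1 \rightarrow X$ that are birational onto their image. The general fibres of $\tilde F \dashrightarrow B$ define a generically injective map $B \dashrightarrow M$. Applying Theorem \ref{theorem-symplectic}(4) to a general point of its image, we see that this image is contained in an irreducible component $H \subset \overline{M}_0(X/Y)$ of dimension at least $2n-2$.

Let $x \in F$ be a very general point. A rational curve through $x$ that is contracted by $\pi$ lies in $F$, so it is the image of the MRC fibre through $x$. Therefore the evaluation map of the universal curve over $H \cap M$ has a finite, non-empty fibre over $x$. The closure $Z$ of its image thus satisfies
$$
\dim Z = \dim H+1 \geq 2n-1.
$$
Yet $Z$ is contained in the exceptional locus, so $\dim Z=2n-1$ and $\dim H=2n-2$. By \eqref{semismall} we have $\dim \pi(Z) \geq 2n-2$, hence $h: H \rightarrow Y$ is generically finite onto its image.

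Let $G$ be an irreducible component of $h^{-1}(o)$ containing the image of $B$. The curves parametrised by $G \cap M$ cover an irreducible subset of $E$ whose closure contains $F$, so they lie in $F$. The evaluation map has a finite fibre over $x$, so $\dim G=m-1$. Thus $G$ is birational to $B$. By Lemma \ref{lemma-hamiltonian} and Lemma \ref{lemma-key} it is uniruled, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Case (c) is immediate from Lemma \ref{lemma-small}.

{\em Proof of (b).} Let $\mu: \tilde F \rightarrow F$ be a desingularisation, and suppose that the base of the MRC fibration has positive dimension. Choose an affine open subset $B_0$ of the base over which the fibration is a projective morphism $\tilde p: \tilde L_0 \rightarrow B_0$. By Theorem \ref{theorem-HM} the fibres of $\mu$ are rationally chain-connected, so a very general fibre of $\tilde p$ is a union of fibres of $\mu$. It is thus disjoint from the closed set $\mu^{-1}(\mu(\tilde F \setminus \tilde L_0))$. By properness the same holds for all the fibres over a dense open subset $B \subset B_0$.

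A fibre of $\mu$ that meets $\tilde p^{-1}(B)$ is contained in $\tilde L_0$. It is connected and projective, so it is mapped to a point of the affine variety $B_0$. Since $F$ is normal, we see that $L=\mu(\tilde p^{-1}(B))$ is open in $F$ and that $\tilde p$ descends to a projective morphism $p: L \rightarrow B$. Its general fibre $R$ is a normal variety with a rationally connected desingularisation $\tilde R$. Hence
$$
H^1(R, \sO_R) \subset H^1(\tilde R, \sO_{\tilde R})=0.
$$
By Lemma \ref{lemma-base} the variety $B$ is uniruled, a contradiction.

{\em Proof of (a).} By Theorem \ref{theorem-conical} we can assume that $\pi$ is conical, with $t^* \sigma=t^d \sigma$, and that $F$ lies over the vertex $o$. The fibre $\pi^{-1}(o)$ is the set of points $x \in X$ such that $\lim_{t \to \infty} t \cdot x$ exists. By \cite{BB73} it is the disjoint union of the locally closed sets
$$
C(Z) = \{ x \in X \ | \ \lim_{t \to \infty} t \cdot x \in Z \},
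$$
where $Z$ runs over the connected components of the fixed locus. Each $C(Z)$ is a locally trivial bundle of affine spaces over $Z$, and its tangent space at $z \in Z$ is the sum of the weight spaces of $T_{X,z}$ of weight at most zero. For one of these components $Z$, the set $C(Z)$ is open and dense in $F$. Thus it is enough to show that $Z$ is rationally connected.

Let $\Gamma \subset \C^*$ be the group of $d$-th roots of unity. Let $X'$ and $F'$ be the connected components containing $Z$ of the fixed loci $X^\Gamma$ and $F^\Gamma$. Since $\Gamma$ preserves $\sigma$, the variety $X'$ is smooth and symplectic. By Theorem \ref{theorem-symplectic}(1) the restriction $\pi|_{X'}$ is generically finite onto its image, so its Stein factorisation $\pi': X' \rightarrow Y'$ is a symplectic resolution. Since $F$ is smooth, $F'$ is a projective manifold. It is contracted by $\pi'$ and contains $C(Z)^\Gamma$ as a dense open subset.

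The weights of $T_{X',z}$ are multiples of $d$, and $\sigma$ is a perfect pairing between the weight spaces of weights $w$ and $d-w$. For a multiple $w$ of $d$ we have $w \leq 0$ if and only if $d-w>0$. Therefore
$$
\dim F' = \dim C(Z)^\Gamma = \frac{1}{2} \dim X'.
$$
So $F'$ is a smooth component of maximal dimension of a fibre of $\pi'$. By (b) it is rationally connected. As $C(Z)^\Gamma$ maps onto $Z$, the manifold $Z$ is rationally connected.
\end{proof}

\begin{remark} \label{remark-open}
The singularities of $F$ intervene at two places in the proof of (b). The MRC fibration must descend to a proper morphism on an open subset of $F$, which fails for cones. Its general fibre $R \subset F$ must also satisfy $H^1(R, \sO_R)=0$, which can fail if $F$ is not normal. We do not know how to deform $R$ without these properties. By Lemma \ref{lemma-small} the first open case of Problem \ref{problem} is a singular fourfold whose MRC fibration has a two-dimensional base.
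\end{remark}

\end{document}
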